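# A short proof of the magnetic interpolation theorem of Dolbeault, Esteban, Laptev and Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolbeault, Esteban, Laptev and Loss determined the shape and asymptotics of the optimal constants in three magnetic interpolation inequalities. We derive their theorem from one observation: a magnetic field changes these constants by no more than a shift by the bottom of the spectrum. The proof is an average over translations followed by Jensen's inequality. It treats the three cases together, needs no Gagliardo–Nirenberg optimizer, and works for every locally square integrable magnetic potential in every dimension.

## 1. Results

Let $d\ge1$ and $A\in L^2_{\rm loc}(\mathbb R^d;\mathbb R^d)$. Put $\nabla_A=\nabla+iA$ and $H^1_A=\{\psi\in L^2:\nabla_A\psi\in L^2\}$. Define
$$
Q(\psi)=\|\nabla_A\psi\|_2^2,\qquad \Lambda=\inf\{Q(\psi):\psi\in H^1_A,\ \|\psi\|_2=1\}.
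$$
Since $C_c^\infty\subset H^1_A$, we have $0\le\Lambda<\infty$. Let $2^*=2d/(d-2)$ if $d\ge3$, and $2^*=\infty$ otherwise.

Let $\mu_A(\alpha)$, $\nu_A(\beta)$ and $\xi_A(\gamma)$ be the largest constants such that, for all $\psi\in H^1_A$,
$$
Q(\psi)+\alpha\|\psi\|_2^2\ge\mu_A(\alpha)\|\psi\|_p^2\qquad(2<p<2^*,\ \alpha>-\Lambda),\tag{1}
$$
$$
Q(\psi)+\beta\|\psi\|_p^2\ge\nu_A(\beta)\|\psi\|_2^2\qquad(1<p<2,\ \beta>0),\tag{2}
$$
$$
Q(\psi)\ge\gamma\int|\psi|^2\log\frac{|\psi|^2}{\|\psi\|_2^2}\,dx+\xi_A(\gamma)\|\psi\|_2^2\qquad(\gamma\ge0).\tag{3}
$$
We call (3) the case $p=2$. Its integral is $0$ when $\psi=0$, and that term is absent when $\gamma=0$.

For $A=0$, let $C_p=\mu_0(1)$ if $p>2$ and $C_p=\nu_0(1)$ if $p<2$. Finally, set
$$
\theta=1-\frac d2+\frac dp>0,\qquad\text{so that}\qquad\frac1\theta=\frac{2p}{2p+d(2-p)}.
$$

**Theorem 1.** *For every $d\ge 1$ and every $A\in L^2_{\rm loc}(\mathbb R^d;\mathbb R^d)$, the following hold.*

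*(i) For $2<p<2^*$, the function $\mu_A:(-\Lambda,\infty)\to(0,\infty)$ is concave and strictly increasing, and*
$$
\lim_{\alpha\downarrow-\Lambda}\mu_A(\alpha)=0,\qquad\lim_{\alpha\to\infty}\alpha^{-\theta}\mu_A(\alpha)=C_p.
$$

*(ii) For $1<p<2$, the function $\nu_A:(0,\infty)\to(\Lambda,\infty)$ is concave and strictly increasing, and*
$$
\lim_{\beta\downarrow0}\nu_A(\beta)=\Lambda,\qquad\lim_{\beta\to\infty}\beta^{-1/\theta}\nu_A(\beta)=C_p.
$$

*(iii) The function $\xi_A:[0,\infty)\to\mathbb R$ is continuous and concave, $\xi_A(0)=\Lambda$, and*
$$
\xi_A(\gamma)=\tfrac d2\,\gamma\log(\pi e^2/\gamma)\,(1+o(1))\qquad\text{as }\gamma\to\infty.
$$

We deduce it from the following comparison.

**Theorem 2.** *Under the same assumption, for $\alpha,\beta,\gamma>0$,*
$$
\begin{aligned}
\mu_0(\alpha)&\le\mu_A(\alpha)\le\mu_0(\alpha+\Lambda),\\
\nu_0(\beta)&\le\nu_A(\beta)\le\nu_0(\beta)+\Lambda,\\
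\xi_0(\gamma)&\le\xi_A(\gamma)\le\xi_0(\gamma)+\Lambda.
\end{aligned}
$$
*The upper bound on $\mu_A$ holds for all $\alpha>-\Lambda$.*

### Previous work

Theorem 1 is due to Dolbeault, Esteban, Laptev and Loss [DELL, Theorem 1.1], who index the constants by $\mathbf B=\operatorname{curl}A$. They make these additional assumptions:

- Either $d=2$ and $A\in L^r_{\rm loc}$ for some $r>2$, or $d=3$ and $A\in L^3_{\rm loc}$.
- The infimum $\Lambda$ is positive and attained.
- $A$ satisfies a weighted integral condition depending on $p$ [DELL, (1.6)]. For $p>2$ it is $\sigma^{d-2}\int|A|^2e^{-\sigma|x|}dx\to0$ as $\sigma\to\infty$.

Their lower bounds come from optimizing a combination of the spectral gap and diamagnetic inequalities. The limit at $-\Lambda$ uses the ground state. The limits at infinity come from three separate test function estimates. These use a Gagliardo–Nirenberg optimizer and its exponential decay for $p>2$, an optimizer and the compactness of its support for $p<2$, and a Gaussian for $p=2$. The weighted conditions control the resulting errors.

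The lower bound and ground state arguments were later adapted to the sphere in [BDELL, §2.3]. I know of no other proof of the Euclidean theorem.

### What is new

The lower bounds in Theorem 2 are the usual consequences of the diamagnetic inequality. The upper bounds, and the resulting proof of Theorem 1, are new to my knowledge.

One lemma replaces all the test function estimates, at both ends of all three parameter ranges. The existence, decay and support theory of Gagliardo–Nirenberg optimizers is no longer needed, and there is no optimization or error term to estimate. All the additional assumptions above disappear. In particular, the theorem now covers the constant field in $\mathbb R^3$, for which $\Lambda$ is not attained.

Averaging a product trial function over translations is an idea of Lieb [L], also used in [GLL, Theorem 3.1]. The kinetic identity in (7) below is a continuous form of the IMS localization formula. The point here is that the same average moves each of the three nonlinear terms in the right direction.

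### Classical facts used

**(a) The diamagnetic inequality** [LL, Theorem 7.21]. If $\psi\in H^1_A$, then $|\psi|\in H^1$ and $\|\nabla|\psi|\|_2^2\le Q(\psi)$.

**(b) The constants without a field.** The Gagliardo–Nirenberg inequality [N] says that $C_p>0$. For positive arguments,
$$
\mu_0(\alpha)=C_p\alpha^\theta,\qquad\nu_0(\beta)=C_p\beta^{1/\theta},\qquad\xi_0(\gamma)=\tfrac d2\,\gamma\log(\pi e^2/\gamma).\tag{4}
$$
The first two formulas follow from the dilation $u\mapsto u(\lambda\,\cdot)$, with $\lambda^2=\alpha$ and $\lambda^{2\theta}=\beta$ respectively. The third is the Euclidean logarithmic Sobolev inequality, in which $e^{-\gamma|x|^2/2}$ gives equality [LL, Theorem 8.14].

The constants in (4) are unchanged if one tests only real Schwartz functions. For $p\ne2$, replace $u$ by $|u|$ and use density in $H^1\cap L^p$. For $p=2$, use the Gaussian.

## 2. Proof of Theorem 2

Set
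$$
F(\psi)=\begin{cases}\|\psi\|_p^2,&2<p<2^*,\\[2pt]-\|\psi\|_p^2,&1<p<2,\\[2pt]\int|\psi|^2\log\big(|\psi|^2/\|\psi\|_2^2\big)\,dx,&p=2.\end{cases}
$$
By (a) and the Sobolev embedding, $F$ is well defined on $H^1_A$ with values in $[-\infty,\infty)$. Each of (1)–(3) has the form
$$
Q(\psi)+a\|\psi\|_2^2\ge tF(\psi)\qquad\text{for all }\psi\in H^1_A,\tag{5}
$$
with $t\ge0$. The right side is read as $0$ if $t=0$.

**Lemma.** *If (5) holds for some $a\in\mathbb R$ and $t\ge0$, then every real Schwartz function $u$ satisfies*
$$
\|\nabla u\|_2^2+(a+\Lambda)\|u\|_2^2\ge tF(u).\tag{6}
$$

*Proof.* By homogeneity we may assume $\|u\|_2=1$. Take any $\psi\in H^1_A$ with $\|\psi\|_2=1$, and put
$$
\psi_y(x)=u(x-y)\,\psi(x),\qquad y\in\mathbb R^d.
$$

*The quadratic terms.* We have $\nabla_A\psi_y=u(\cdot-y)\nabla_A\psi+\psi\,\nabla u(\cdot-y)$. Hence $\psi_y\in H^1_A$ and, since $u$ is real,
$$
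|\nabla_A\psi_y|^2=u^2(x-y)\,|\nabla_A\psi|^2+|\nabla u|^2(x-y)\,|\psi|^2+\nabla(u^2)(x-y)\cdot\operatorname{Re}(\bar\psi\,\nabla_A\psi).
$$
Each term is an integrable function of $x-y$ times an integrable function of $x$, and $\int\nabla(u^2)=0$. Fubini's theorem therefore gives
$$
\int Q(\psi_y)\,dy=Q(\psi)+\|\nabla u\|_2^2,\qquad\int\|\psi_y\|_2^2\,dy=1.\tag{7}
$$

*The nonlinear term.* Let $f_y(x)=|\psi(x+y)|$, so that $F(\psi_y)=F(uf_y)$. Consider the probability measure $dm=\|u\|_p^{-p}|u|^p\,dx$.

If $p\neq2$, Jensen's inequality gives
$$
F(uf_y)=F(u)\Big(\int f_y^p\,dm\Big)^{2/p}\ge F(u)\int f_y^2\,dm.
$$
(For $p<2$ the comparison of the two means is reversed, and $F(u)$ is negative.)

If $p=2$, Jensen's inequality for $s\mapsto s\log s$ gives
$$
F(uf_y)=\int f_y^2\log\frac{f_y^2}{\int f_y^2\,dm}\,dm+\int f_y^2\,u^2\log u^2\,dx\ \ge\ \int f_y^2\,u^2\log u^2\,dx.
$$
(If $uf_y=0$, all terms are zero.)

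So in every case
$$
F(\psi_y)\ge\int h(x)\,|\psi(x+y)|^2\,dx,\tag{8}
$$
where $h=F(u)\|u\|_p^{-p}|u|^p$ for $p\ne2$ and $h=u^2\log u^2$ for $p=2$. The function $h$ is bounded and integrable, with $\int h=F(u)$. By Fubini's theorem, the right side of (8) has $y$-integral $F(u)$.

*Conclusion.* Apply (5) to $\psi_y$, insert (8), and integrate in $y$. By (7),
$$
Q(\psi)+\|\nabla u\|_2^2+a\ge tF(u).
$$
Taking the infimum over $\psi$ gives (6). ∎

*Proof of Theorem 2.* Apply the inequalities without a field to $|\psi|$ and use (a). This gives the three lower bounds. The definition of $\Lambda$ also gives $\mu_A\ge0$ on $(-\Lambda,\infty)$. Testing with any nonzero function in $C_c^\infty$ now shows that all three constants are finite.

Thus (5) holds, in the three cases respectively, with
$$
(a,t)=(\alpha,\mu_A(\alpha)),\qquad(-\nu_A(\beta),\beta),\qquad(-\xi_A(\gamma),\gamma).
$$
By (b), the conclusion (6) of the Lemma says exactly that
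$$
\mu_A(\alpha)\le\mu_0(\alpha+\Lambda),\qquad\nu_A(\beta)-\Lambda\le\nu_0(\beta),\qquad\xi_A(\gamma)-\Lambda\le\xi_0(\gamma).\qquad∎
$$

## 3. Proof of Theorem 1

*Concavity.* The set of pairs $(a,t)$ for which (5) holds is convex. Hence $\mu_A$, $\nu_A$ and $\xi_A$ are concave on their domains, and so continuous in the interiors.

*Behaviour at infinity.* The three asymptotic formulas are immediate from Theorem 2 and (4).

*Monotonicity and ranges.* A concave function $g$ on a half-line that tends to $+\infty$ at $+\infty$ is strictly increasing. Indeed, if $g(s_1)\ge g(s_2)$ with $s_1<s_2$, then $g\le g(s_2)$ on $[s_2,\infty)$. This applies to $\mu_A$ and $\nu_A$, because $C_p>0$.

By the definition of $\Lambda$, we have $\mu_A\ge0$ and $\nu_A\ge\Lambda$. Both inequalities are strict, since the functions are strictly increasing on open intervals.

*The left endpoints.* We have $\xi_A(0)=\Lambda$ by definition. Theorem 2, (4) and the concavity of $\xi_A$ give
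$$
0<\mu_A(\alpha)\le C_p(\alpha+\Lambda)^\theta,\qquad\Lambda<\nu_A(\beta)\le\Lambda+C_p\beta^{1/\theta},
$$
$$
(1-\gamma)\Lambda+\gamma\,\xi_A(1)\le\xi_A(\gamma)\le\Lambda+\tfrac d2\,\gamma\log(\pi e^2/\gamma)\qquad(0<\gamma\le1).
$$
Let $\alpha\downarrow-\Lambda$, $\beta\downarrow0$ and $\gamma\downarrow0$. This gives the two remaining limits and the continuity of $\xi_A$ at $0$. ∎

## 4. Complements

Nothing in this section is used above. We show that the new upper bounds are optimal, and we record how the explicit lower bounds of [DELL] sit beside them.

Suppose that, for some $s>0$ and $b\ge0$,
$$
Q(\psi)\ge s\|\nabla|\psi|\|_2^2+b\|\psi\|_2^2\qquad\text{for all }\psi\in H^1_A.\tag{9}
$$
Applying (4) to $|\psi|$ gives, for $\alpha>-b$ and $\beta,\gamma>0$,
$$
\begin{aligned}
\mu_A(\alpha)&\ge C_p\,s^{1-\theta}(\alpha+b)^\theta,\\
\nu_A(\beta)&\ge b+C_p\,s^{1-1/\theta}\beta^{1/\theta},\\
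\xi_A(\gamma)&\ge b+\tfrac d2\,\gamma\log(\pi e^2s/\gamma).
\end{aligned}\tag{10}
$$

### Optimality of the upper bounds

In dimension three, the upper bounds of Theorem 2 are the best possible in terms of $\Lambda$ alone, at every value of the parameters.

Fix $L>0$. For $n>2\sqrt L$, let
$$
A=\sqrt L\,(\cos nx_3,\ \sin nx_3,\ 0).
$$
Then $|A|^2=L$, $\operatorname{curl}A=-nA$ and $H^1_A=H^1$. For $\psi=f+ig\in C_c^\infty$ with $f,g$ real, put $j=f\nabla g-g\nabla f$. Then
$$
Q(\psi)=\|\nabla\psi\|_2^2+L\|\psi\|_2^2+2\int A\cdot j.
$$
Since $\operatorname{curl}j=2\nabla f\times\nabla g$, integration by parts gives
$$
\Big|\int A\cdot j\Big|=\frac1n\Big|\int A\cdot\operatorname{curl}j\Big|\le\frac{\sqrt L}{n}\|\nabla\psi\|_2^2.
$$
By density, (9) holds with $s=1-2\sqrt L/n$ and $b=L$. In particular $\Lambda\ge L$. Dilating a real test function, for which $j=0$, shows that $\Lambda=L$. As $n\to\infty$, the lower bounds (10) converge to the three upper bounds of Theorem 2.

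### The explicit lower bounds of [DELL]

No novelty is claimed for these.

For any $A$ and $0\le\tau<1$, fact (a) and the definition of $\Lambda$ give (9) with $(s,b)=(1-\tau,\tau\Lambda)$. The bounds of [DELL, Propositions 3.1 and 3.4] are (10) at the best $\tau$.

Now let $d=2$ and $A=\frac B2(x_2,-x_1)$ with $B>0$. Then (9) holds with $(s,b)=(1-c^2,cB)$ for $0\le c<1$. This inequality goes back to Loss and Thaller [LT].

To check it, write $\nabla_A=(D_1,D_2)$ and $\nabla_A\psi=\frac{\psi}{|\psi|}(X+iY)$ with $X,Y$ real, taking $\psi/|\psi|=1$ where $\psi=0$. Then $X=\nabla|\psi|$ almost everywhere. The identity $[D_1,D_2]=-iB$ and the density of $C_c^\infty$ in $H^1_A$ [LL, Theorem 7.22] give
$$
B\|\psi\|_2^2=2\,\Big|\operatorname{Im}\int\overline{D_1\psi}\,D_2\psi\Big|=2\,\Big|\int(X_1Y_2-X_2Y_1)\Big|.
$$
Therefore
$$
cB\|\psi\|_2^2\le c^2\|X\|_2^2+\|Y\|_2^2=Q(\psi)-(1-c^2)\|X\|_2^2,
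$$
as claimed. Taking the best $c$ in (10) yields the constant field bounds of [DELL, Propositions 4.2 and 4.3] and their logarithmic counterpart.
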